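\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newenvironment{proof}{\setcounter{equation}{0}\noindent{\it Proof.}}{\ $\Box$\medskip}

\title{Growing the graphs with no induced five-vertex \\ path or antipath from a single vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Chudnovsky, Esperet, Lemoine, Maceli, Maffray and Penev built
all $\{P_5,\overline{P_5}\}$-free graphs from split graphs and
$5$-cycles, using substitution and an operation that glues two graphs
along a common induced subgraph of unbounded size. We show that no
gluing is needed, and that one vertex is enough as a starting point. A
graph is $\{P_5,\overline{P_5}\}$-free exactly when it can be grown from
a single vertex by adding twins, substituting $5$-cycles for vertices,
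and \emph{pruning} vertices in the graph or its complement. Pruning is a
new operation that deletes some edges at one vertex. An $n$-vertex graph
needs at most $2n-2$ operations, and these can be found in time
$O(n^2\log^3 n)$. It follows that maximum weight cliques and stable sets
can be found within the same bound, and that the class can be recognized
deterministically in matrix multiplication time. We also show that
recognition is at least as hard as detecting a triangle.
\end{abstract}

\section{Introduction}

We consider finite simple graphs with at least one vertex. We write
$P_k$ and $C_k$ for the path and the cycle with $k$ vertices, and
$\overline{G}$ for the complement of $G$. The \emph{pentagon} is $C_5$.
The \emph{house} is $\overline{P_5}$; it consists of a $4$-cycle and a
fifth vertex adjacent to exactly two consecutive vertices of the cycle. A
graph is \emph{$F$-free} if it has no induced copy of $F$, and
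\emph{$\mathcal F$-free} if this holds for every member $F$ of the family
$\mathcal F$. We write $\cC$ for the class of
$\{P_5,\overline{P_5},C_5\}$-free graphs. It is closed under
complementation, and it contains all \emph{split graphs} (those whose
vertices can be partitioned into a clique and a stable set).

The $P_4$-free graphs are exactly the graphs that can be grown from one
vertex by adding twins \cite{CLS}. Our aim is a theorem of the same kind
for $\{P_5,\overline{P_5}\}$-free graphs. The closest earlier results are
the following.

-- Fouquet \cite{Fouquet} reduced the study of these graphs to that of
$\cC$ (Theorem~\ref{thm:fouquet} below). Hayward and Nastos (see
\cite{Nastos}) and Chudnovsky and Maceli \cite{CM} found simplicial
vertices in the prime members of $\cC$. This allows a graph to be taken
apart, but adding a simplicial vertex does not preserve the class.

-- Chudnovsky, Esperet, Lemoine, Maceli, Maffray and Penev \cite{CELMMP}
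gave a structure theorem. Its basic graphs are the pentagon and all split
graphs, and its operations are substitution and \emph{split
unification}, the latter in the graph or in its complement. Split
unification applies to two graphs that agree on a common induced subgraph
and satisfy several further conditions. The common subgraph may be almost
all of both graphs, so the bound that the recursion gives on the number
of operations is exponential.

-- Giakoumakis and Rusu \cite{GR} find a maximum weight clique or stable
set in time $O(n(n+m))$, for a $\{P_5,\overline{P_5}\}$-free graph with
$n$ vertices and $m$ edges. The deterministic recognition algorithms known
to us take cubic time on dense graphs (see \cite{CHMW,NP}). Bl\"aser,
Komarath and Sreenivasaiah \cite{BKS} detect an induced $P_5$ in matrix
multiplication time with a randomized algorithm, and this gives
randomized recognition within that bound.

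To state our results we need some terminology, which mostly follows
\cite{CELMMP}. For a vertex $v$ of $G$, let $N(v)$ be its set of
neighbors and $M(v)=V(G)\setminus(N(v)\cup\{v\})$ its set of
non-neighbors. For $X\subseteq V(G)$, let $N(X)$ consist of the vertices
outside $X$ with a neighbor in $X$. A subscript names the graph when
necessary. A vertex outside $X$ is \emph{complete} to $X$ if it is
adjacent to all of $X$, \emph{anticomplete} to $X$ if it is adjacent to
none of $X$, and \emph{mixed} on $X$ otherwise. A set is complete
(anticomplete) to $X$ if all its vertices are. The \emph{components} and
\emph{anticomponents} of $X$ are the vertex-sets of the components of
$G[X]$ and of $\overline{G}[X]$. A vertex that is mixed on a connected
set is mixed on one of its edges, and a vertex that is mixed on an
anticomponent is mixed on one of its non-edges. A set is \emph{big} if it
has more than one element.

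A non-empty set $X$ is \emph{homogeneous} if no vertex is mixed on it,
and is \emph{proper} if it is big and differs from $V(G)$. Graphs without
proper homogeneous sets are \emph{prime}. To \emph{substitute} a graph $J$
for a vertex $a$ is to replace $a$ by $J$ and join every vertex of $J$ to
the former neighbors of $a$. When $J$ has two vertices this is called
\emph{adding a twin} of $a$; the twin is \emph{true} if $J$ has an edge
and \emph{false} otherwise. For prime $F$, substitution preserves the
class of $F$-free graphs. This applies to $P_k$, $C_k$ and their
complements when $k\ge5$.

\begin{theorem}[\cite{Fouquet}]\label{thm:fouquet}
A prime $\{P_5,\overline{P_5}\}$-free graph is a pentagon or belongs
to~$\cC$.
\end{theorem}

Here is the new operation. A neighbor $y$ of a vertex $a$ is \emph{free
at $a$} if:
\begin{itemize}
\item[(F1)] $y$ is adjacent to every other vertex of $N(a)$;
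\item[(F2)] $y$ is not mixed on any component of $M(a)$;
\item[(F3)] no neighbor of $y$ in $M(a)$ is mixed on an anticomponent of
$N(a)$.
\end{itemize}
Let $F_G(a)$ be the set of vertices that are free at $a$ in $G$. To
\emph{prune} $a$ is to delete an arbitrary set of edges between $a$ and
$F_G(a)$.

Our main result, Theorem~\ref{thm:main}, says that \emph{a graph is
$\{P_5,\overline{P_5}\}$-free if and only if it can be obtained from one
vertex by adding twins, substituting pentagons for vertices, pruning, and
pruning in the complement, and that $2n-2$ operations suffice for $n$
vertices.} In comparison with \cite{CELMMP}, there is one basic graph in
place of an infinite class, and only three fixed graphs are ever
substituted. Every operation acts at one vertex of one graph, so there is
no compatibility condition. The number of operations is linear, which is
the best possible order since each adds at most four vertices.

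We first order the pieces into which a vertex divides a member of $\cC$
(Theorem~\ref{thm:blocks}). We use this order to find, inside a set called
a ``cell'', smaller sets of the same kind (Section~\ref{sec:cells}).
Section~\ref{sec:prune} treats the operations, and Section~\ref{sec:main}
proves the main theorem. Cells and conditions (F1)--(F3) are modelled on
the split divide of \cite{CELMMP}, but the proof uses no result of that
paper.

In Section~\ref{sec:algo} we find the operations in time $O(n^2\log^3n)$,
and deduce the same bound for maximum weight clique and stable set. We
also obtain deterministic recognition in matrix multiplication time, and
show that a faster algorithm would detect triangles faster. By contrast,
$\{F,\overline F\}$-free graphs can be recognized in time $O(n^2)$
whenever $F$ has four vertices \cite{DV}. Deterministic matrix
multiplication time was recently achieved for asteroidal triples and
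two-pairs \cite{NTV}, which also concern components of non-neighborhoods;
we do not use those results. We do not know whether the operations can be
found in time $O(n^2)$.

\section{The blocks at a vertex}

The \emph{blocks} of $G$ at a vertex $v$ are the anticomponents of $N(v)$
and the components of $M(v)$. They are the same in $G$ and in
$\overline G$. Arguments close to the next one appear in
\cite{CELMMP,CM}.

\begin{lemma}\label{lem:same}
Let $v$ be a vertex of a graph $G\in\cC$, and let $X,X'$ be distinct
blocks at $v$. If some vertex of $X$ is mixed on $X'$, then all vertices
of $X$ have the same neighbors in $X'$.
\end{lemma}
\begin{proof}
Two blocks in $N(v)$ are complete to each other, and two blocks in $M(v)$
are anticomplete. So, up to complementation, $X\subseteq N(v)$ and
$X'\subseteq M(v)$. Let $z,z'\in X$ be non-adjacent. We claim that:
\begin{equation}\label{eq:edge}
\mbox{If $z$ or $z'$ is mixed on an edge of $X'$, then they agree on both
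its ends.}
\end{equation}
Say that the edge is $dd'$, and that $z$ is adjacent to $d$ and not to
$d'$. If $z'$ is adjacent to $d'$, then $z',v,z,d,d'$ induce a pentagon or
a house. If $z'$ is adjacent to neither $d$ nor $d'$, then they induce a
$P_5$. This proves (\ref{eq:edge}).

Suppose that $z$ is mixed on $X'$. By (\ref{eq:edge}), $z$ and $z'$ agree
on some vertex of $X'$. If they agreed on just one end of an edge of $X'$,
then one of them would be mixed on that edge, contrary to
(\ref{eq:edge}). As $X'$ is connected, they agree on all of $X'$. In
particular $z'$ is mixed on $X'$ too, and the lemma follows because
$\overline G[X]$ is connected.
\end{proof}

\begin{theorem}\label{thm:blocks}
Let $v$ be a vertex of a graph $G\in\cC$. The blocks at $v$ can be
ordered $X_1,\ldots,X_r$ so that, whenever $i<j$, no vertex of $X_j$ is
mixed on $X_i$.
\end{theorem}
\begin{proof}
Write $X\to X'$ when some vertex of the block $X$ is mixed on the block
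$X'$. We must show that this digraph is acyclic. A directed cycle would
alternate between blocks in $N(v)$ and blocks in $M(v)$, so it suffices to
prove that:
\begin{equation}\label{eq:grow}
\mbox{If $D'\to Z\to D$ and $Z\subseteq N(v)$, then $N(D')\subsetneq N(D)$.}
\end{equation}
By Lemma~\ref{lem:same}, no vertex of $D$ is mixed on $Z$, and some
$d\in D$ is complete to $Z$. In particular $D'\ne D$. By the same lemma,
there are non-adjacent $z,z'\in Z$ such that $z$ is complete to $D'$ and
$z'$ is anticomplete to $D'$. Let $x\in N(D')$, and let $d'\in D'$ be
adjacent to $x$. Note that $x\in N(v)$. Suppose that $x$ is not adjacent
to $d$. Then $x\notin Z$, so $x$ is adjacent to $z$ and $z'$. Now
$x$-$z$-$d$-$z'$-$x$ is an induced cycle, and together with $d'$ it forms
a house, a contradiction. Hence $N(D')\subseteq N(D)$. Since
$z'\in N(D)\setminus N(D')$, this proves (\ref{eq:grow}).
\end{proof}

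\section{Cells}\label{sec:cells}

Let $A$ be a non-empty connected set of vertices of $G$, and let $L$ be
the set of vertices mixed on $A$. We call $A$ a \emph{cell} of $G$ if:
\begin{itemize}
\item[(C1)] every vertex of $L$ is adjacent to all other vertices of
$N(A)$;
\item[(C2)] there is no induced path $y$-$a_1$-$a_2$-$a_3$ with $y\in L$
and $a_1,a_2,a_3\in A$;
\item[(C3)] there is no induced cycle $y$-$a_1$-$a_2$-$y'$-$y$ with
$y,y'\in L$ and $a_1,a_2\in A$.
\end{itemize}
An \emph{anticell} of $G$ is a cell of $\overline G$. If $G$ is
connected, then $V(G)$ is a cell. It is immediate that if $G'$ is an
induced subgraph of $G$ and $A\cap V(G')$ is non-empty and connected, then
$A\cap V(G')$ is a cell of $G'$.

For the rest of this section, $A$ is a big cell of a graph $G\in\cC$, the
set $L$ is as above, and $S$ is the set of vertices of $A$ that have a
non-neighbor in $L$. Thus $A\setminus S$ is complete to $N(A)$.

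\begin{lemma}\label{lem:S}
Every component $D$ of $S$ is a cell of $G$, and $D\ne A$.
\end{lemma}
\begin{proof}
Fix $u\in D$. Choose $y\in L$ non-adjacent to $u$ so that the component
$D_0$ of $A\setminus N(y)$ containing $u$ is as large as possible. Clearly
$D_0\subseteq D$. We claim that:
\begin{equation}\label{eq:S}
\mbox{Every $x\in A\cap N(D_0)$ is complete to $D_0$ and lies outside $S$.}
\end{equation}
Such a vertex $x$ is adjacent to $y$. By (C2) it is not mixed on an edge
of $D_0$, so it is complete to $D_0$. Suppose that $x$ has a non-neighbor
$y'\in L$. By (C1), $y'$ is adjacent to $y$. If $y'$ had a neighbor
$d\in D_0$, then $y$-$x$-$d$-$y'$-$y$ would violate (C3). So $y'$ is
anticomplete to the connected set $D_0\cup\{x\}$, contrary to the choice
of $y$. This proves (\ref{eq:S}).

It follows that $D=D_0$. Since $y$ has a neighbor in $A$, we have
$D\neq A$. By (\ref{eq:S}), all vertices mixed on $D$ are in $L$, and
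$N(D)\subseteq N(A)\cup(A\setminus S)$. As $L$ is complete to
$A\setminus S$, the set $D$ inherits (C1)--(C3) from $A$.
\end{proof}

If $S\neq\emptyset$, a \emph{pivot} of $A$ is a vertex of $S$ that has,
among the vertices of $S$, the most neighbors in $A$. If $S=\emptyset$,
every vertex of $A$ is a pivot. When a pivot has a neighbor in $S$,
Lemma~\ref{lem:S} provides a smaller big cell. The next theorem handles
the other case.

\begin{theorem}\label{thm:pivot}
Let $v$ be a pivot of $A$ with no neighbor in $S$, and let
$X_1,\ldots,X_r$ be the blocks of $G[A]$ at $v$, ordered as in
Theorem~\ref{thm:blocks}. Let $1\le i\le r$, and let $G'$ be obtained from
$G$ by deleting all but one vertex from each of $X_1,\ldots,X_{i-1}$. Then
$X_i$ is a cell or an anticell of $G'$.
\end{theorem}
\begin{proof}
Let $P=A\cap N(v)$ and $Q=A\cap M(v)$. By hypothesis $P$ is complete to
$N(A)$. We claim that:
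\begin{equation}\label{eq:square}
\mbox{No induced cycle $y$-$d$-$d'$-$k$-$y$ of $G$ has $y\in L$,
$d,d'\in Q$ and $k\in P$.}
\end{equation}
Suppose that there is one. Then $d'\in S$, so $d'$ has at most $|P|$
neighbors in $A$ by the choice of $v$. One of them, namely $d$, is not in
$P$. Hence some $z\in P$ is non-adjacent to $d'$. Since $k$ is mixed on
the edge $dd'$, and $z,k$ disagree on $d'$, Lemma~\ref{lem:same} shows
that $z$ and $k$ lie in different anticomponents of $P$. So $z$ is
adjacent to $k$, and it is also adjacent to $y$. If $z$ is adjacent to
$d$, then $v,k,d',d,z$ induce a house. Otherwise $z,y,d,d',k$ induce a
house. This proves (\ref{eq:square}).

From now on we work in $G'$. Let $P'=P\cap V(G')$ and $Q'=Q\cap V(G')$. A
vertex of $A$ that is mixed on $X_i$ belongs to an earlier block, so it is
the only remaining vertex of that block.

Suppose first that $X_i\subseteq Q$. A vertex mixed on $X_i$ is either in
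$L$, or is a vertex of $P'$ adjacent to the rest of $P'$. Since
$N(X_i)\subseteq N(A)\cup P'$ and $P'$ is complete to $N(A)$, condition
(C1) holds for $X_i$. A path violating (C2) cannot start in $L$, because
$A$ is a cell. It cannot start in $P'$ either, because $v$ would extend it
to a $P_5$. Consider a cycle violating (C3), and its two vertices outside
$X_i$. They are not both in $L$, because $A$ is a cell. They are not both
in $P'$, because $v$ would complete a house. The remaining case is
excluded by (\ref{eq:square}). So $X_i$ is a cell.

Suppose now that $X_i\subseteq P$. Every vertex outside $X_i$ with a
non-neighbor in $X_i$ lies in $Q'\cup R$, where $R$ is the set of vertices
anticomplete to $A$. A vertex mixed on $X_i$ is therefore in $Q'$. It is
the only remaining vertex of its block, so it has no neighbor in
$Q'\cup R$. This is (C1) for $X_i$ in $\overline{G'}$. In $\overline{G'}$,
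the vertex $v$ is anticomplete to $X_i$ and complete to $Q'$. It would
thus extend a violation of (C2) to a $P_5$, and a violation of (C3) to a
house. So $X_i$ is an anticell.
\end{proof}

\section{Pruning and split substitution}\label{sec:prune}

Pruning preserves each of our excluded subgraph conditions separately,
and also their analogues for longer paths and cycles.

\begin{theorem}\label{thm:prune}
Let $k\ge5$ and $J\in\{P_k,\overline{P_k},C_k,\overline{C_k}\}$. If $G$ is
$J$-free, then so is every graph obtained from $G$ by pruning a vertex, in
$G$ or in the complement.
\end{theorem}
\begin{proof}
The list of graphs $J$ is closed under complementation, so we may assume
that $G'$ arises from $G$ by deleting the edges between $a$ and a set
$Y\subseteq F_G(a)$. By (F1):
\begin{equation}\label{eq:M}
\mbox{If $x\in M_{G'}(a)$ has a non-neighbor in $N_{G'}(a)$, then
$x\in M_G(a)$.}
\end{equation}
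Suppose that $G'$ has an induced copy of $J$. This copy contains $a$ and
some $y\in Y$. In $G'$ these two vertices are non-adjacent, and every
neighbor of $a$ is adjacent to $y$. Neither $C_k$ nor $\overline{C_k}$ has
such a pair of vertices.

If the copy is a path $p_1$-$\cdots$-$p_k$, then up to symmetry $a=p_1$
and $y=p_3$. The vertices $p_4,p_5$ are non-adjacent to $p_2$, so they lie
in $M_G(a)$ by (\ref{eq:M}). But $y$ is mixed on the edge $p_4p_5$,
contrary to (F2).

If the copy is the complement of a path $p_1$-$\cdots$-$p_k$, then up to
symmetry $y=p_1$ and $a=p_2$. Now $p_4,p_5$ are non-adjacent neighbors of
$a$. The vertex $p_3$ is non-adjacent to $p_4$, so it lies in $M_G(a)$ by
(\ref{eq:M}). But $p_3$ is adjacent to $y$ and $p_5$, contrary to (F3).
\end{proof}

Conditions (F2) and (F3) are forced in the following sense. Let
$y\in N(a)$ satisfy (F1), add a true twin $a'$ of $a$, and delete the edge
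$a'y$. If (F2) fails, the new graph has an induced $P_5$ beginning with
$a'$-$a$-$y$. If (F3) fails, it has an induced house whose $4$-cycle has
$a'$ and $y$ as opposite vertices.

It is convenient to perform operations in batches. Let $a$ be a vertex of
a graph $H$, and let $L\subseteq F_H(a)$. Take a split graph with clique
$K\neq\emptyset$ and stable set $T\ne\emptyset$, substitute it for $a$,
and delete an arbitrary set of edges between $T$ and $L$. We call this a
\emph{split substitution}. We identify $a$ with a vertex of $K$, so that
$H$ is an induced subgraph of the new graph. An \emph{expansion} is a
split substitution performed in the graph or in its complement.

\begin{lemma}\label{lem:batch}
An expansion that adds $p$ vertices can be carried out by adding $p$ twins
and pruning at most $p$ vertices, in the graph or in the complement.
\end{lemma}
\begin{proof}
Up to complementation the expansion is a split substitution, with
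$H,a,L,K,T$ as above, and $p=|K|+|T|-1\ge|T|$. Add true twins of $a$ to
form the clique $K$ and one more vertex. Then add false twins of that
vertex to form $T$. It remains to delete some edges between $T$ and
$K\cup L$, and we do so for one vertex $t\in T$ at a time.

When $t$ is treated, $N(t)=K\cup N_H(a)$ and
$M(t)=(T\setminus\{t\})\cup M_H(a)$. The big components of $M(t)$ are those
of $M_H(a)$. The big anticomponents of $N(t)$ are those of $N_H(a)$; they
avoid $L$ by (F1), so they are complete to $T$. Hence the vertices of $L$
are free at $t$. So are the vertices of $K$, since they are complete to
$N_H(a)$ and anticomplete to $M_H(a)$. The required deletion is therefore
a pruning of $t$.
\end{proof}

The next two lemmas supply free vertices.

\begin{lemma}\label{lem:hom}
If $X$ is a homogeneous set of $G$ and $a\in X$, then
$F_{G[X]}(a)\subseteq F_G(a)$.
\end{lemma}
\begin{proof}
Let $y\in F_{G[X]}(a)$. The set $N(a)\setminus X$ is complete to $X$, and
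$M(a)\setminus X$ is anticomplete to $X$. This gives (F1). Each component
of $M(a)$ is a component of $M(a)\cap X$ or is anticomplete to $X$, which
gives (F2). The neighbors of $y$ in $M(a)$ lie in $X$, and each
anticomponent of $N(a)$ is an anticomponent of $N(a)\cap X$ or is complete
to $X$. This gives (F3).
\end{proof}

\begin{lemma}\label{lem:free}
Let $A$ be a cell of a graph $G\in\cC$, let $a\in A$ be complete to
$N(A)$, and let $H=G\setminus(A\setminus\{a\})$. Every vertex $y$ that is
mixed on $A$ in $G$ is free at $a$ in $H$.
\end{lemma}
\begin{proof}
We have $N_H(a)=N(A)$, and $M_H(a)$ is anticomplete to $A$. So (F1) is
(C1). Let $a_1a_2$ be an edge of $A$ such that $y$ is adjacent to $a_1$
and not to $a_2$. If $y$ is mixed on an edge of $M_H(a)$, then this edge
and $y,a_1,a_2$ induce a $P_5$. So (F2) holds. Suppose that a neighbor
$x\in M_H(a)$ of $y$ is mixed on a non-edge $zz'$ of $N(A)$. By (C1), the
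vertices $z,z'$ are complete to $A\cup\{y\}$. Then $y$-$z$-$a_2$-$z'$-$y$
is an induced cycle, and together with $x$ it forms a house. So (F3)
holds.
\end{proof}

\section{The main theorem}\label{sec:main}

We first show that every cell can be grown from one of its vertices. By
complementation, the same is then true of anticells.

\begin{theorem}\label{thm:reduce}
Let $A$ be a cell of a graph $G\in\cC$. There is a vertex $a\in A$,
complete to $N(A)$, such that $G$ is obtained from
$G\setminus(A\setminus\{a\})$ by a (possibly empty) sequence of
expansions.
\end{theorem}
\begin{proof}
We use induction on $|A|$, for all $G$ simultaneously, and may assume that
$A$ is big. Let $L$ and $S$ be as in Section~\ref{sec:cells}, and let $v$
be a pivot of $A$.

\emph{Case 1: $v$ has a neighbor in $S$.} The component $D$ of $S$
containing $v$ is big. By Lemma~\ref{lem:S} it is a cell smaller than $A$.
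By induction there is $d\in D$, complete to $N(D)$, such that $G$ is
obtained by expansions from $G'=G\setminus(D\setminus\{d\})$. Let
$A'=(A\setminus D)\cup\{d\}$. As $d$ is complete to $N(D)$, the set $A'$
is connected and $N_{G'}(A')=N_G(A)$. So $A'$ is a cell of $G'$, smaller
than $A$, and a second application of the induction hypothesis gives the
vertex $a$.

\emph{Case 2: $v$ has no neighbor in $S$.} Let $X_1,\ldots,X_r$ be as in
Theorem~\ref{thm:pivot}. For $i=1,\ldots,r$ in turn, that theorem lets us
apply the induction hypothesis to $X_i$, in the current graph or its
complement, and so delete all but one vertex of $X_i$. At the end we have
an induced subgraph $G'$ from which $G$ is obtained by expansions, and in
which one vertex of each block remains.

Let $K$ be the set of remaining vertices of $A\cap N(v)$, and let $T$
consist of $v$ and the remaining vertices of $A\cap M(v)$. Then $K$ is a
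clique and $T$ is stable. Since $A$ is big and connected,
$K\ne\emptyset$. Moreover $K$ is complete to $N(A)$, and $T$ is complete
to $N(A)\setminus L$. Choose $a\in K$ and let
$H=G\setminus(A\setminus\{a\})$. By Lemma~\ref{lem:free},
$L\subseteq F_H(a)$. Hence $G'$ is obtained from $H$ by a split
substitution.
\end{proof}

A \emph{construction} of $G$ is a sequence of steps that turns the
one-vertex graph into $G$, where each step is an expansion or the
substitution of a pentagon for a vertex. Every step adds a vertex, so
there are fewer than $|V(G)|$ steps.

\begin{theorem}\label{thm:main}
For a graph $G$ with $n$ vertices, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is $\{P_5,\overline{P_5}\}$-free;
\item[(ii)] $G$ has a construction;
\item[(iii)] $G$ can be obtained from the one-vertex graph by repeatedly
adding a twin, substituting a pentagon for a vertex, pruning a vertex, and
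pruning a vertex in the complement.
\end{itemize}
When they hold, at most $2n-2$ operations are needed in (iii).
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:batch}, (ii) implies (iii), with at most two operations
for each new vertex. By Theorem~\ref{thm:prune}, and since $P_5$ and the
house are prime, (iii) implies (i).

We prove that (i) implies (ii) by induction on $n$. If $G\in\cC$, then
$V(G)$ is a cell or an anticell, since $G$ or $\overline G$ is connected,
and Theorem~\ref{thm:reduce} gives a construction. A pentagon has a
construction with one step. By Theorem~\ref{thm:fouquet} we may therefore
assume that $G$ has a proper homogeneous set $X$. Then $G$ arises by
substituting $G[X]$ for a vertex $x$ of a smaller induced subgraph $G'$.
Both $G'$ and $G[X]$ have constructions. Carry out that of $G'$. Then carry
out that of $G[X]$, with $x$ as its initial vertex, joining every new
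vertex to $N_{G'}(x)$. At each stage the part of $X$ built so far is
homogeneous, in the graph and in its complement. So by
Lemma~\ref{lem:hom} each expansion of this part is an expansion of the
whole graph, and we obtain a construction of $G$.
\end{proof}

The proof uses no pentagon when $G\in\cC$, and Theorem~\ref{thm:prune}
also applies to $C_5$. This gives the following.

\begin{theorem}\label{thm:perfect}
A graph is $\{P_5,\overline{P_5},C_5\}$-free if and only if it can be
obtained from the one-vertex graph by adding twins, pruning, and pruning
in the complement.
\end{theorem}

\section{Finding and checking a construction}\label{sec:algo}

We use two published algorithms, both deterministic.

-- Modular decomposition \cite{MS} expresses an $n$-vertex graph $G$, in
linear time, as the result of substitutions among its \emph{quotients}.
These are induced subgraphs of $G$, each prime, complete or edgeless, with
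at most $2n$ vertices in total. By Theorem~\ref{thm:fouquet}, $G$ is
$\{P_5,\overline{P_5}\}$-free if and only if every quotient is a pentagon
or is in $\cC$.

-- The data structure of Holm, de Lichtenberg and Thorup \cite{HDT}
maintains a spanning forest of an initially edgeless $n$-vertex graph
under edge insertions and deletions, in amortized time $O(\log^2n)$ per
update.

An expansion is recorded by giving $a,K,T,L$ and stating whether it is
performed in the complement.

\begin{theorem}\label{thm:find}
Given an $n$-vertex $\{P_5,\overline{P_5}\}$-free graph, a construction of
it can be found in time $O(n^2\log^3n)$.
\end{theorem}
\begin{proof}
Constructions of the quotients combine as in the proof of
Theorem~\ref{thm:main}, so we may assume that $G\in\cC$. We run the
recursion of Theorem~\ref{thm:reduce}, with the usual device of letting
the largest subproblem inherit the data of its parent. We keep the degrees
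in the current graph up to date, at a cost of $O(n)$ per deleted vertex.

A \emph{register} for a set $X$ stores $|N(x)\cap X|$ for every vertex
$x$, and spanning forests of $G[X]$ and $\overline G[X]$ maintained as in
\cite{HDT}. Call $O(n\log^2n)$ amortized time a \emph{unit}. In one unit we
can create an empty register, add or remove a vertex, list the components
and anticomponents of $X$, or list the vertices that are complete to $X$
or mixed on it. Registers serve equally for $G$ and $\overline G$, so we
describe only calls on cells.

A call on a big cell $A$ receives a register for $A$, which it may
destroy. A vertex of $A$ is in $S$ exactly when it has fewer than $|N(A)|$
neighbors outside $A$. So in one unit we find $L$, $S$ and a pivot $v$,
and decide which case applies. Put $\ell=\min\{|D|,|A'|\}-1$ in Case~1,
and $\ell=|A|-\max_j|X_j|$ in Case~2. In both cases $\ell\ge1$. We claim
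that:
\begin{equation}\label{eq:cost}
\mbox{Apart from its recursive calls, the call takes $O(\ell)$ units.}
\end{equation}
In Case~1, let $\rho=|A\setminus S|$, so that $\rho\le|A'|-1$. Search
$G[S]$ from $v$, one vertex per unit, and stop if more than $\rho$
vertices are found. If the search is stopped, then $\rho<|D|$. We then
remove $A\setminus S$ from the register, read off $D$, and put the removed
vertices back. Either way, finding $D$ takes $O(\ell)$ units. The larger of
$D$ and $A'$ gets the old register, after the removal of $O(\ell)$
vertices, and the smaller gets a new one.

In Case~2, the smaller of $A\cap N(v)$ and $A\cap M(v)$ has at most $\ell$
vertices. Move it to a new register, remove $v$, and read off the blocks.
A largest block keeps the register that contains it, after the other
vertices are removed, and every other block gets a new register. This
takes $O(\ell)$ units. There are $r\le\ell$ blocks, and their registers
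tell us which vertices are mixed on them. So in $O(\ell)$ more units we
can order them as in Theorem~\ref{thm:blocks}. Recording the last split
substitution and deleting its $r$ new vertices also takes $O(\ell)$ units.
This proves (\ref{eq:cost}).

Let $\phi(0)=0$ and $\phi(s)=s\log_2(2s)$ for $s\ge1$. If
$s=s_1+\cdots+s_q$ is a sum of positive integers of which $s_1$ is
largest, then $s_j\le s/2$ for $j>1$, and so
\[
\phi(s)\ \ge\ \phi(s_1)+\cdots+\phi(s_q)+(s-s_1).
\]
In Case~1 apply this to $|A|-1=(|D|-1)+(|A'|-1)$. In Case~2 apply it to
$|A|-1=\sum_j|X_j|$, and use $\phi(x)\ge\phi(x-1)+1$. In both cases,
$\phi(|A|-1)$ is at least $\ell$ plus the sum of $\phi(|X|-1)$ over the sets
$X$ on which recursive calls are made. Hence the numbers $\ell$ of all
calls sum to at most $\phi(n-1)$, and the algorithm takes $O(n\log n)$
units.
\end{proof}

In the next result, weights are non-negative, and arithmetic on them
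takes constant time.

\begin{theorem}\label{thm:opt}
Given an $n$-vertex $\{P_5,\overline{P_5}\}$-free graph with vertex
weights, a stable set and a clique of maximum weight can be found in time
$O(n^2\log^3n)$.
\end{theorem}
\begin{proof}
Find a construction and undo its steps one by one, changing the weights
$w$ so that the optimum is preserved. The two problems are treated
separately. For a pentagon, give the surviving vertex the optimum of the
pentagon as its weight. Complementation exchanges the two problems, so it
remains to consider a graph $G$ obtained from $H$ by a split substitution
with data $a,K,T,L$. Let $B=N_H(a)\setminus L$.

For stable sets, give $a$ the maximum weight of a stable set in
$G[K\cup T]$, and add $w(T\setminus N(y))$ to the weight of each $y\in L$.
A stable set of $G$ that contains some $y\in L$ has no other vertex in
$K\cup L\cup B$, so it can be extended by all of $T\setminus N(y)$.
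Likewise, a stable set of $H$ containing $y$ has no other vertex in
$\{a\}\cup L\cup B$. Stable sets that avoid $L$ live in $G\setminus L$,
where $K\cup T$ is homogeneous. So the optimum is preserved.

For cliques, let $\mu$ be the maximum weight of a clique in
$G[K\cup T\cup L]$, and give $a$ the weight $\mu-w(L)\geq0$. Let $\beta$ be
the maximum weight of a clique in $B$. Since $B$ is complete to
$K\cup T\cup L$, the graph $G$ has a clique of weight $\mu+\beta$, and no
heavier clique meets $K\cup T$. The heaviest clique of $H$ containing $a$
also has weight $\mu+\beta$. All other cliques are common to $G$ and $H$,
so the optimum is preserved.

Both $G[K\cup T]$ and $G[K\cup T\cup L]$ are split graphs with a known
partition. So each step takes time $O(n|K\cup T|)$, and all steps together
take $O(n^2)$. Reversing the replacements above recovers an optimal set
within the same time.
\end{proof}

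Let $\omega\ge2$ be the exponent of matrix multiplication.

\begin{theorem}\label{thm:recog}
For every $\varepsilon>0$, there is a deterministic algorithm that decides
in time $O(n^{\omega+\varepsilon})$ whether an $n$-vertex graph is
$\{P_5,\overline{P_5}\}$-free.
\end{theorem}
\begin{proof}
By modular decomposition it suffices to decide whether $G\in\cC$. Run the
recursion of Theorem~\ref{thm:find}, and reject if it breaks down or
exceeds its time bound. Otherwise we have fewer than $n$ alleged
expansions, leading from one vertex to $G$ through induced subgraphs of
$G$. In total time $O(n^2)$ we check that $L\subseteq N_H(a)$ in each of
them, and that everything required by the definition holds, except
possibly $L\subseteq F_H(a)$.

We describe the remaining tests for steps performed in $G$; the others are
tested in $\overline G$. For a step with data $H,a,L$, put $P=N_H(a)$ and
$Q=M_H(a)$, and define
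\[
f(x)=|N(x)\cap L|,\qquad R=\{x\in Q: f(x)>0\},\qquad g(x)=|N(x)\cap R|.
\]
We accept if every step passes the following three tests:
\begin{itemize}
\item every $y\in L$ has $|P|-1$ neighbors in $P$;
\item $f$ is constant on each component of $Q$;
\item $g$ is constant on each anticomponent of $P$.
\end{itemize}
If $L\subseteq F_H(a)$, the tests succeed by (F1)--(F3). So every member of
$\cC$ is accepted. Conversely, we claim that:
\begin{equation}\label{eq:sound}
\mbox{If $H\in\cC$ and the tests succeed, then $L\subseteq F_H(a)$.}
\end{equation}
The first test is (F1). Let $xx'$ be an edge of $Q$. One of $N(x)\cap P$
and $N(x')\cap P$ contains the other, for otherwise $a,x,x'$ and two
vertices of $P$ induce a pentagon or a house. Hence $f(x)=f(x')$ implies
$N(x)\cap L=N(x')\cap L$, and (F2) follows. By complementation, two
non-adjacent vertices of $P$ have nested neighborhoods in $Q$, and hence in
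$R$. So the third test gives (F3). This proves (\ref{eq:sound}).

By (\ref{eq:sound}), Lemma~\ref{lem:batch}, Theorem~\ref{thm:prune} and
induction along the steps, every accepted graph is in $\cC$.

It remains to perform the tests. Given one function
$h:V(G)\to\{0,\ldots,n\}$ for each step, a single product with the
adjacency matrix computes $\sum_{x'\in N(x)}h(x')$ for all vertices $x$ and
all steps. Three such products give the first test and the functions $f$
and $g$. By considering a maximum of $f$ on each component, we see that
the second test is equivalent to
\[
f(x)\,|N(x)\cap Q|=\sum_{x'\in N(x)\cap Q}f(x')\qquad\mbox{for all }x\in Q.
\]
This needs two more products. The third test is done in the same way with
the adjacency matrix of $\overline G$. In all we use a bounded number of
products of $n\times n$ matrices with entries in $\{0,\ldots,n\}$.
\end{proof}

Finally, any improvement of the exponent in Theorem~\ref{thm:recog} would
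carry over to triangle detection.

\begin{theorem}\label{thm:hard}
From an $n$-vertex graph $\Gamma$ one can compute in time $O(n^2)$ a graph
$G$ with $5n$ vertices such that $G\in\cC$ if $\Gamma$ has no triangle, and
$G$ has an induced $P_5$ otherwise.
\end{theorem}
\begin{proof}
Let $V(\Gamma)=\{1,\ldots,n\}$. Start with a split graph whose clique
consists of vertices $y_i,k_i$, and whose stable set consists of vertices
$a_i,t_i$, for $1\le i\le n$. For all $i$ and $j$, join $a_i$ to $y_j$. If
$ij\in E(\Gamma)$, join $t_i$ to $k_j$. Otherwise (in particular when
$i=j$) join $a_i$ to $k_j$ and $t_i$ to $y_j$. Then, for $i=1,\ldots,n$ in
turn, add a true twin $b_i$ of $a_i$ and delete the edge $b_iy_i$. Let $G$
be the result.

If $\{i,j,l\}$ is a triangle of $\Gamma$, then
$b_i$-$a_i$-$y_i$-$k_j$-$t_l$ is an induced path of $G$.

Suppose that $\Gamma$ has no triangle, and consider the moment just before
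$b_iy_i$ is deleted. The set $N(b_i)$ is a clique, so $y_i$ satisfies (F1)
and (F3) at $b_i$. The non-neighbors of $y_i$ in $M(b_i)$ are the vertices
$t_l$ with $il\in E(\Gamma)$. A neighbor of such a vertex in $M(b_i)$ would
be some $k_j$ with $ij,jl\in E(\Gamma)$, and there is none. So (F2) holds
too, and the deletion is a pruning. Since split graphs belong to $\cC$,
Theorem~\ref{thm:prune} shows that $G\in\cC$.
\end{proof}

\end{document}
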